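\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}
\title{Polynomial maps from products of spheres to spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Since the work of Loday in 1973, it has been known that a real polynomial map $S^p\times S^q\to S^{p+q}$ of degree one exists for some pairs $(p,q)$ and not for others. We determine these pairs, and we solve the same problem for any number of factors: a polynomial map $S^{n_1}\times\cdots\times S^{n_k}\to S^{n_1+\cdots+n_k}$ of degree one exists if and only if the multinomial coefficient $(n_1+\cdots+n_k)!/(n_1!\cdots n_k!)$ is odd. For two factors we find all the degrees that occur. The construction uses polynomial maps of partial-slice type to remove the denominators from Pfister's identities, and the obstruction is a double residue at infinity. We also show that the same parity condition characterizes the density of polynomial maps among smooth maps.
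\end{abstract}
{\bf Keywords:}\quad Polynomial maps of spheres; partial-slice functions; sums of squares; Brouwer degree\\
{\bf MSC (2020):}\quad Primary: 14P25; Secondary: 55M25, 11E25, 30G35

\section{Introduction}

A map between real algebraic sets is called polynomial if its components are restrictions of real polynomials, and regular if they are quotients of polynomials whose denominators have no zeros on the source. Deciding which homotopy classes contain such maps is a classical problem of real algebraic geometry, see \cite[Chapter 13]{BCR}. For maps from a closed connected oriented $n$-manifold to the unit sphere $S^n$, homotopy classes are classified by the Brouwer degree, so the problem is to find the degrees that occur.

In 1968, Wood \cite{Wood} showed that an odd-dimensional sphere has polynomial self-maps of every degree. For even-dimensional spheres, the odd degrees were obtained by Turiel \cite{Turiel} in 2007 and the even degrees very recently in \cite{WoodProblem}.

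In 1973, Loday \cite{Loday} turned to products of spheres. He proved that every polynomial map $S^p\times S^q\to S^{p+q}$ is null-homotopic when $p$ and $q$ are both odd, and he constructed maps of degree one for certain other pairs. This left open the problem of finding all the pairs for which a polynomial map of degree one exists.

In 1987, Bochnak and Kucharz \cite{BK87} studied the corresponding question for regular maps. Later they proved that a smooth map from a nonsingular real algebraic variety to a sphere is a limit of regular maps as soon as it is homotopic to one \cite{BK22}.

In 2026, Banecki \cite{Banecki} obtained a necessary condition for the existence of a regular map $S^p\times S^q\to S^{p+q}$ of degree one, using the topology of complexifications. He also extended Loday's construction to new pairs by means of normed bilinear maps. As far as we know, this is the closest earlier work. Constructions of this kind depend on bilinear formulas for sums of squares, and such formulas are scarce. Pfister's identities \cite{Pfister} are available in all the dimensions one needs, but they have denominators.

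To remove these denominators we use maps whose form has an analogue in hypercomplex analysis. In their theory of generalized partial-slice monogenic functions, Xu and Sabadini \cite{XS} split the variable as $x+r\omega$, where $x$ is a block of coordinates and $\omega$ is a unit vector in the complementary space. They consider functions of the form
$$F_1(x,r)+\omega F_2(x,r),$$
with $F_1$ even and $F_2$ odd in $r$. The equations are imposed on the stem $(F_1,F_2)$ and do not involve the dimension of the complementary space. Our counterpart of their Cauchy--Riemann equations is the condition that spheres be mapped to spheres. The freedom of the complementary dimension then allows us to correct a map on the coordinates already constructed, before the other coordinates have been introduced.

In this paper we prove that, for positive integers $n_1,\ldots,n_k$ with sum $n$, \emph{a polynomial map $S^{n_1}\times\cdots\times S^{n_k}\to S^n$ of degree one exists if and only if no two of the $n_i$ have a binary digit in common}. The sections and their main results are as follows.

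In Section 2, we fix the conventions on degrees, state the results that we quote, and recall Pfister's construction in a form that keeps track of the denominators.

In Section 3, we introduce \textit{spherical stems} and compute the degree of the maps that they induce (Lemma \ref{degree}). The main tool of the paper is Theorem \ref{collapse}, which provides a stem of degree $\pm1$ whose multiplier is divisible by all of Pfister's denominators.

In Section 4, we construct the maps of degree one, one binary digit at a time (Theorem \ref{existence}).

In Section 5, we show that a common digit excludes every odd degree (Theorem \ref{obstruction}). For two factors this should be compared with the necessary condition in \cite{Banecki}, and we claim no priority for it in that case.

Finally, in Section 6, we list all the degrees for two factors (Theorem \ref{two}) and describe the closure of the set of polynomial maps (Theorem \ref{approx}). The solution of the degree one problem and its consequence for approximation are collected in Theorem \ref{main}.

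\section{Preliminaries}

This section contains the facts on degrees and on sums of squares that are needed later.

\subsection{Degrees}

Closed oriented manifolds are allowed to be disconnected. The sphere $S^0$ is oriented as the boundary of $[-1,1]$, and the degree of a map to $S^0$ is the signed number of preimages of $1$. Let $M$ be a compact oriented $d$-manifold and let $F$ be a smooth map from $M$ to the closed unit ball of $\R^d$ which sends $\partial M$ to $S^{d-1}$. Then $\deg(F|_{\partial M})$ is the signed number of preimages of any regular value of $F$ in the open ball.

A \textit{digit} of a nonnegative integer is a power of $2$ occurring in its binary expansion. By Kummer's theorem, $(n_1+\cdots+n_k)!/(n_1!\cdots n_k!)$ is odd if and only if no two of the $n_i$ have a common digit.

The following results are used only in Section 6.

\begin{theorem}\label{known}
(i) {\rm \cite{Wood,Turiel,WoodProblem}} For $n\geq1$, every integer is the degree of a polynomial map $S^n\to S^n$.

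(ii) {\rm \cite{Loday}} If $p$ and $q$ are odd, every polynomial map $S^p\times S^q\to S^{p+q}$ has degree $0$.
\end{theorem}

\subsection{Similarity factors}

A \textit{complex polynomial} is a polynomial in real variables with complex coefficients.

\begin{definition}
A real polynomial $\alpha$ is a similarity factor of size $N$ if there is an $N\times N$ matrix $A$ of real polynomials such that $A^TA=AA^T=\alpha I$. In this case we write $\alpha\in\Sigma_N$.
\end{definition}

This property is preserved when polynomials are substituted for the variables.

\begin{lemma}\label{sigma}
(i) $\Sigma_N$ contains all squares, is closed under products, and is contained in $\Sigma_{2N}$. If $Q$ is a complex polynomial, then $|Q|^2\in\Sigma_2$.

(ii) If $\alpha,\beta\in\Sigma_N$, then $\alpha^2(\alpha+\beta)\in\Sigma_{2N}$.
\end{lemma}
\begin{proof}
For (i), use scalar matrices, products, block diagonal matrices, and the real matrix of multiplication by $Q$. For (ii), let $A$ be a matrix for $\alpha\beta$. Then
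$$\begin{pmatrix}\alpha I& A\\ -A^T&\alpha I\end{pmatrix}$$
is a matrix for $\alpha^2+\alpha\beta$, and it remains to multiply by $\alpha\in\Sigma_{2N}$.
\end{proof}

Let $N=2\ell$, where $\ell\geq1$ is a power of $2$, and identify $\R^N$ with $\C^\ell$, with coordinates $Y_1,\ldots,Y_\ell$. For $1\leq j\leq\ell$, let $2^\nu$ be the smallest digit of $j$ and set
\begin{equation}\label{Wj}
I_j=\{j-2^\nu+1,\ldots,j\},\qquad W_j=\sum_{i\in I_j}|Y_i|^2.
\end{equation}
In particular $W_\ell=|Y|^2$. The sets $I_j$ are dyadic intervals, that is, of the form $\{a2^t+1,\ldots,(a+1)2^t\}$. Hence, for $i<j$, the set $I_i$ does not contain $j$ and is either contained in $I_j$ or disjoint from it.

The next lemma is the argument of Pfister \cite{Pfister}.

\begin{lemma}\label{pfister}
There is a monomial $\Delta$ in $W_1,\ldots,W_\ell$ such that $\Delta^2|Y|^2\in\Sigma_N$.
\end{lemma}
\begin{proof}
For a dyadic interval $I\subseteq\{1,\ldots,\ell\}$, put $W_I=\sum_{i\in I}|Y_i|^2$. We show by induction on $|I|$ that $\Delta^2W_I\in\Sigma_{2|I|}$ for some monomial $\Delta$. If $|I|=1$, take $\Delta=1$. Otherwise, let $I'$ and $I''$ be the left and right halves of $I$, and choose a monomial $\Delta$ that works for both. Lemma \ref{sigma} (ii) gives $\Delta^6W_{I'}^2W_I\in\Sigma_{2|I|}$. Since $I'=I_j$ for $j=\max I'$, the polynomial $\Delta^3W_{I'}$ is again a monomial in the $W_j$.
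\end{proof}

\section{Partial-slice polynomial maps}

Throughout this section, a variable is split as $(x,y)$, and we study maps which are arbitrary in $x$ and linear in $y$.

\begin{definition}\label{stem}
Let $d\geq2$. A spherical stem on $\R^d$ is a pair $(\Phi,Q)$, where $\Phi:\R^d\to\R^d$ is a polynomial map and $Q$ is a complex polynomial, such that
\begin{equation}\label{stem-eq}
1-|\Phi(x)|^2=|Q(x)|^2(1-|x|^2),\qquad x\in\R^d.
\end{equation}
We call $Q$ the multiplier of the stem. The degree of the stem is the degree of $\Phi:S^{d-1}\to S^{d-1}$.
\end{definition}

If $(\Phi,Q)$ and $(\Phi',Q')$ are spherical stems, so is their composition $(\Phi'\circ\Phi,(Q'\circ\Phi)Q)$, and the degrees multiply.

\begin{remark}{\rm
For every $t$, a spherical stem induces the self-map $(x,y)\mapsto(\Phi(x),Q(x)y)$ of the unit sphere of $\R^d\oplus\C^t$. For $y=r\omega$ it has the partial-slice form of \cite[Section 4]{XS}, with $F_1=\Phi$ and $F_2=rQ$. Equation \eqref{stem-eq} does not involve $t$. More generally, if $F$ is a polynomial map to $\R^d$ and $1-|F|^2=R$, then
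\begin{equation}\label{post}
1-|\Phi\circ F|^2=|Q\circ F|^2R.
\end{equation}
Here $R$ plays the role of $r^2$, but it does not have to be the squared norm of a polynomial vector of any prescribed dimension.}
\end{remark}

All the degrees in our construction are computed from the following lemma.

\begin{lemma}{\bf (Degree formula)}\label{degree}
Let $M$ be a compact oriented $d$-manifold, and let $\varrho\geq0$ be a smooth function which vanishes exactly on $\partial M$, with $d\varrho\neq0$ there. Set
$$\widehat M=\{(x,y)\in M\times\R^N:\ |y|^2=\varrho(x)\},$$
oriented as a boundary. Let $F:M\to\R^d$ and $\Lambda:M\to\R^{N\times N}$ be smooth maps such that $\Lambda^T\Lambda=\lambda I$ and $1-|F|^2=\lambda\varrho$, and assume that $\det\Lambda$ does not change sign. Then
$$f:\widehat M\to S^{d+N-1},\qquad f(x,y)=(F(x),\Lambda(x)y),$$
has degree $\pm\deg(F|_{\partial M})$.
\end{lemma}
\begin{proof}
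The hypotheses give $|f|=1$, $|F|\leq1$, and $|F|=1$ on $\partial M$. Let $B$ be the open unit ball of $\R^d$ and let $U=F^{-1}(B)$. On $U$ we have $\lambda>0$ and $\varrho>0$. The part of $S^{d+N-1}$ lying over $B$ is $B\times S^{N-1}$, and its preimage is $U\times S^{N-1}$. In these coordinates,
$$f(x,\omega)=\big(F(x),\lambda(x)^{-1/2}\Lambda(x)\omega\big).$$
The matrices $\lambda^{-1/2}\Lambda$ are orthogonal, and they all have the same determinant. If $c\in B$ is a regular value of $F$, the preimages of $(c,\omega_0)$ therefore correspond bijectively to those of $c$, and their signs agree up to a common factor.
\end{proof}

We need three special stems. The first two have a multiplier vanishing at a given place.

\begin{example}\label{line}
For $t\in\R$, let $A(t)=1-t^2+t^3$ and $Q(t)=t(t-1+i)$. Since
$$1-A=t^2(1-t),\qquad 1+A=(1+t)(t^2-2t+2),$$
we have $1-A^2=|Q|^2(1-t^2)$. Moreover $A(\pm1)=\pm1$ and $Q(0)=0$.
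\end{example}

The analogue in two variables is less immediate.

\begin{lemma}\label{disc}
There are complex polynomials $A,Q$ on $\C=\R^2$ and a constant $c$ with $|c|=1$ such that
$$1-|A|^2=|Q|^2(1-|z|^2),\qquad Q(0)=0,\qquad A(z)=cz\ \text{ for }|z|=1.$$
\end{lemma}
\begin{proof}
Put $\varrho=1-|z|^2$ and $s=\operatorname{Re}z$. The matrices of complex polynomials
$$[A,Q]=\begin{pmatrix}A&-\varrho\overline Q\\ Q&\overline A\end{pmatrix},\qquad |A|^2+\varrho|Q|^2=1,$$
form a group $\mathcal G$. Evaluation at $z=0$ is a homomorphism $\mathcal G\to SU(2)$. The restriction of the entry $A$ to the unit circle is multiplicative, so the elements for which it is constant form a subgroup $\mathcal G_0$.

Consider
\begin{align*}
A_0&=15+(24s-20)\varrho+8\varrho^2+i\big(5+(8s-20)\varrho\big),\\
Q_0&=20(1-\overline z)+8\varrho(z-3).
\end{align*}
Using $|1-z|^2=2-2s-\varrho$, $|z-3|^2=10-6s-\varrho$ and
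$$\operatorname{Re}\big((1-z)(z-3)\big)=-2s^2+4s-2-\varrho,$$
we find
\begin{align*}
|A_0|^2&=250+(800s-800)\varrho+(640s^2-1280s+1040)\varrho^2+(384s-320)\varrho^3+64\varrho^4,\\
|Q_0|^2&=(800-800s)-(640s^2-1280s+1040)\varrho-(384s-320)\varrho^2-64\varrho^3.
\end{align*}
Thus $|A_0|^2+\varrho|Q_0|^2=250$, and $g=[A_0/\sqrt{250},Q_0/\sqrt{250}]$ belongs to $\mathcal G_0$.

Since $A_0(0)=3-15i$ and $Q_0(0)=-4$, the matrix $g(0)$ does not normalize the diagonal torus $T$ of $SU(2)$. The image of $\mathcal G_0$ in $SU(2)$ contains the two distinct maximal tori $T$ and $g(0)Tg(0)^{-1}$. Rotations about two distinct axes generate $SO(3)$, and $-I\in T$, so this image is all of $SU(2)$.

Now let $u=[z,1]\in\mathcal G$ and choose $h\in\mathcal G_0$ with $h(0)=u(0)^{-1}$. Then $uh=[A,Q]$ has the required properties.
\end{proof}

The third stem has a real multiplier. One-variable identities of this kind were used by Turiel \cite{Turiel}.

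\begin{lemma}\label{radial}
For every $\kappa\geq1$ there are a complex polynomial $a(W)$ divisible by $W^\kappa$ and a real polynomial $b(W)$, positive on $[0,1]$, such that
$$1-W|a(W)|^2=b(W)^2(1-W),\qquad W\in\R.$$
\end{lemma}
\begin{proof}
Let $b=\sum_{j=0}^{2\kappa}c_jW^j$ be the Taylor polynomial of $(1-W)^{-1/2}$. The coefficients are positive and satisfy $2(j+1)c_{j+1}=(2j+1)c_j$. Hence
$$\frac{d}{dW}\big(\sqrt{1-W}\,b\big)=-\frac{(4\kappa+1)c_{2\kappa}W^{2\kappa}}{2\sqrt{1-W}},\qquad W<1.$$
So $\sqrt{1-W}\,b$ is strictly decreasing on $(-\infty,1]$, with the values $1$ at $W=0$ and $0$ at $W=1$. It follows that $1-(1-W)b^2$ has the sign of $W$ on $(-\infty,1]$ and has a zero of order exactly $2\kappa+1$ at the origin. It is also positive for $W\geq1$. Its quotient by $W^{2\kappa+1}$ is therefore a polynomial which is positive on $\R$, and so equals $|a_1|^2$ for a complex polynomial $a_1$. Take $a=W^\kappa a_1$.
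\end{proof}

We can now produce multipliers that contain the denominators of Lemma \ref{pfister}.

\begin{theorem}{\bf (Divisibility theorem)}\label{collapse}
Let $\ell$ be a power of $2$ and let $d>2\ell$. Write the points of $\R^d$ as $(x',Y)\in\R^{d-2\ell}\oplus\C^\ell$, and define $W_j$ by \eqref{Wj}. For every $\kappa\geq1$ there is a spherical stem on $\R^d$ of degree $\pm1$ whose multiplier is divisible by $(W_1\cdots W_\ell)^\kappa$.
\end{theorem}
\begin{proof}
Fix $j\in\{1,\ldots,\ell\}$. We first construct a stem which takes care of $W_j$.

Step 1. Let $a,b$ be as in Lemma \ref{radial}. Define $\Psi$ by multiplying the coordinates $Y_i$, $i\in I_j$, by $a(W_j)$ and all the other coordinates by $b(W_j)$. Then $(\Psi,b(W_j))$ is a spherical stem. It has degree $\pm1$ by Lemma \ref{degree}, applied to the unit ball of $\C^{I_j}$, because $|a(1)|=1$ and $b>0$ on $[0,1]$. The real and imaginary parts of $Y_j\circ\Psi$ are divisible by $W_j^\kappa$.

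Step 2. Suppose that $d$ is odd. Let $A,Q$ be as in Example \ref{line} and put $t=\operatorname{Re}Y_j$. Group $\operatorname{Im}Y_j$ and the coordinates of $x'$ into pairs, regarded as complex coordinates. Define $\Psi'$ by replacing $t$ with $A(t)$ and multiplying these complex coordinates, together with the $Y_i$ for $i\neq j$, by $Q(t)$.

Suppose instead that $d$ is even. Let $A,Q$ be as in Lemma \ref{disc} and group the coordinates of $x'$ into pairs. Define $\Psi'$ by replacing $Y_j$ with $A(Y_j)$ and multiplying all the other complex coordinates by $Q(Y_j)$.

In both cases $(\Psi',Q)$ is a spherical stem. Multiplication by a complex number has nonnegative real determinant, so the degree is $\pm1$ by Lemma \ref{degree}. The multiplier is a polynomial in $\operatorname{Re}Y_j$ and $\operatorname{Im}Y_j$ without constant term.

Step 3. Let $(\Phi_j,Q_j)$ be the composition of these two stems, with $\Phi_j=\Psi'\circ\Psi$. It has degree $\pm1$, and $W_j^\kappa$ divides $Q_j$ by Steps 1 and 2. Let $i<j$. The set $I_i$ does not contain $j$ and is either contained in $I_j$ or disjoint from it. Hence each of $\Psi$ and $\Psi'$ multiplies all the coordinates indexed by $I_i$ by one and the same complex polynomial. Consequently,
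\begin{equation}\label{keep}
W_i\ \text{ divides }\ W_i\circ\Phi_j\qquad\text{for } i<j.
\end{equation}

Step 4. The stem with $\Phi=\Phi_1\circ\cdots\circ\Phi_\ell$ has degree $\pm1$ and multiplier
$$\prod_{j=1}^{\ell}Q_j\circ\Phi_{j+1}\circ\cdots\circ\Phi_\ell.$$
The $j$-th factor is divisible by $(W_j\circ\Phi_{j+1}\circ\cdots\circ\Phi_\ell)^\kappa$, and hence by $W_j^\kappa$, by repeated use of \eqref{keep}.
\end{proof}

\section{Maps of degree one}

It is convenient to replace $S^p$ by its image under the affine map $x\mapsto(x+e_0)/2$, where $e_0$ is the first basis vector. This image is
$$\mathsf S^p=\{\xi=(\xi_0,\ldots,\xi_p)\in\R^{p+1}:\ |\xi|^2=\xi_0\}.$$
The change does not affect the existence of polynomial maps.

\begin{theorem}{\bf (Existence theorem)}\label{existence}
If the positive integers $p$ and $q$ have no common digit, there is a polynomial map $S^p\times S^q\to S^{p+q}$ of degree one.
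\end{theorem}
\begin{proof}
Let $p_j$ and $q_j$ be the remainders of $p$ and $q$ modulo $2^j$. We prove by induction on $j\geq0$ that there are a polynomial map
$$F:\R^{p_j+1}\times\R^{q_j+1}\to\R^{p_j+q_j+1}$$
and a real polynomial $m$, both in the variables $(\xi,\zeta)$, such that:

(a) $1-|F|^2=m\,(\xi_0\zeta_0-|\xi|^2|\zeta|^2)$ identically;

(b) $m$, $m|\xi|^2$ and $m|\zeta|^2$ belong to $\Sigma_{2^j}$;

(c) the map $F:\mathsf S^{p_j}\times\mathsf S^{q_j}\to S^{p_j+q_j}$, which is defined by (a), has degree $\pm1$.

For large $j$ this proves the theorem, after composing with a reflection if necessary.

For $j=0$, take $F=2\xi_0\zeta_0-1$ and $m=4$. Conditions (a) and (b) are clear. Condition (c) holds because $\mathsf S^0=\{0,1\}$ and $(1,1)$ is the only preimage of $1$.

Assume that $F$ and $m$ have been found for $j$, and put $N=2^j$. If $N$ is a digit of neither $p$ nor $q$, the same $F$ and $m$ work for $j+1$. Otherwise $N$ is a digit of exactly one of them. The conditions are symmetric in $\xi$ and $\zeta$, so we may assume that $p_{j+1}=p_j+N$ and $q_{j+1}=q_j$. Write the new variable as $\xi'=(\xi,y)$ with $y\in\R^N$, and set
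$$\alpha=m|\xi|^2\in\Sigma_N,\qquad \beta=m|\zeta|^2\in\Sigma_N.$$

Step 1. Choose a polynomial matrix $\Lambda(\xi,\zeta)$ with $\Lambda^T\Lambda=\beta I$, taking $\Lambda=2\zeta_0$ if $j=0$. Put
$$Y=\Lambda y,\qquad F'=(F,Y).$$
Since $|Y|^2=m|\zeta|^2|y|^2$, condition (a) gives
\begin{equation}\label{aprime}
1-|F'|^2=m\,(\xi_0\zeta_0-|\xi'|^2|\zeta|^2).
\end{equation}

We apply Lemma \ref{degree} with
$$M=\{\xi:|\xi|^2\leq\xi_0\}\times\mathsf S^{q_j},\qquad\varrho=\xi_0-|\xi|^2.$$
On $M$ we have $|\zeta|^2=\zeta_0$, so $1-|F|^2=\beta\varrho$. If $j\geq1$, then $N$ is even and the polynomial identity $(\det\Lambda)^2=\beta^N$ gives $\det\Lambda=\pm\beta^{N/2}$ with a fixed sign, while $\beta\geq0$. If $j=0$, then $\Lambda\geq0$ on $M$. In both cases $\det\Lambda$ does not change sign. Therefore $F'$ has degree $\pm1$ on $\widehat M=\mathsf S^{p_{j+1}}\times\mathsf S^{q_{j+1}}$.

If $j=0$, then $m|\xi'|^2=4(\xi_0^2+y^2)\in\Sigma_2$, and $F'$ and $m$ satisfy (a)--(c). From now on let $j\geq1$. We have to correct $F'$ so as to recover (b).

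Step 2. Regard $Y$ as a vector in $\C^\ell$, where $\ell=N/2$. Let $W_1,\ldots,W_\ell$ and $\Delta$ be the polynomials of Lemma \ref{pfister}, evaluated at $Y=\Lambda y$, and write $W=W_\ell=\beta|y|^2$. By Lemmas \ref{sigma} and \ref{pfister},
$$\alpha_1=m\Delta^2W\in\Sigma_N,\qquad \alpha_2=\Delta^2\alpha\beta\in\Sigma_N.$$
Moreover,
$$\alpha_1+\alpha_2=\Delta^2\beta\,(m|y|^2+\alpha)=\Delta^2\beta\,m|\xi'|^2.$$
Lemma \ref{sigma} shows that $\beta\alpha_1^2(\alpha_1+\alpha_2)\in\Sigma_{2N}$, that is,
\begin{equation}\label{theta}
\Theta^2\,m|\xi'|^2\in\Sigma_{2N},\qquad\text{where }\ \Theta=\alpha_1\Delta\beta=m\beta\Delta^3W.
\end{equation}
Since $m$ divides $\beta$ and $\beta$ divides $W$, the polynomial $\Theta$ divides $\Delta^3W^3$. Hence it divides $(W_1\cdots W_\ell)^\kappa$ for some $\kappa$.

Step 3. The map $F'=(F,Y)$ takes values in $\R^d$, where $d=p_j+q_j+1+N>2\ell$. Let $(\Phi,Q)$ be the stem given by Theorem \ref{collapse} for this $\kappa$, and define
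$$F''=\Phi\circ F',\qquad m''=|Q\circ F'|^2m.$$
Condition (a) for $F''$ and $m''$ follows from \eqref{post} and \eqref{aprime}. Condition (c) holds because $\Phi$ has degree $\pm1$.

As $|Q\circ F'|^2\in\Sigma_2$, both $m''$ and $m''|\zeta|^2$ belong to $\Sigma_{2N}$. Finally, $Q\circ F'=\Theta Q_1$ for a complex polynomial $Q_1$, so \eqref{theta} gives
$$m''|\xi'|^2=|Q_1|^2\,\Theta^2m|\xi'|^2\in\Sigma_{2N}.$$
This proves (b) and completes the induction.
\end{proof}

\begin{remark}{\rm
Step 1 alone, with $m$ constant, is a construction by normed bilinear maps, of the kind used in \cite{Loday,Banecki}. It needs $|\zeta|^2$ itself to belong to $\Sigma_N$. By the Hurwitz--Radon theorem, this allows only about $2\log_2N$ variables $\zeta_i$, and it already fails for $(p,q)=(16,9)$. Steps 2 and 3 remove this restriction. For instance, there are polynomial maps of degree one from $S^{2^j}\times S^{2^j-1}$ to $S^{2^{j+1}-1}$ for all $j\geq1$.}
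\end{remark}

\section{Residues at infinity}

We now prove that the condition on digits is necessary. The underlying principle is that morphisms respect the weight filtration, see \cite{Deligne} and, for torsion coefficients, \cite{GS}. We need only a special equivariant case, which we prove directly. In this section all homology and cohomology groups have coefficients in $\Z/2$.

Fix a power $K\geq1$ of $2$ and put $L=2K-2$. For a space $Z$ with an involution, let $Z_L$ be the quotient of $Z\times S^L$ by the diagonal involution, where $S^L$ carries the antipodal map. It is a bundle over $\R P^L$ with fibre $Z$. We denote by $w$ the class of the double cover $Z\times S^L\to Z_L$. In what follows, $Z$ is the set of complex points of a real variety and the involution is complex conjugation.

For a closed invariant subset $A\subseteq Z$, write $H^i_A(Z_L)=H^i(Z_L,Z_L\setminus A_L)$, and let
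$$\delta:H^i((Z\setminus A)_L)\to H^{i+1}_A(Z_L)$$
be the coboundary map. If $Z$ is smooth and $A$ is a smooth complex hypersurface, then $\delta$ followed by the Thom isomorphism is the residue
$$\Res_A:H^i((Z\setminus A)_L)\to H^{i-1}(A_L).$$
It is linear over $H^*(Z_L)$ and vanishes on the classes that extend to $Z_L$.

For $n\geq1$, consider the complex sphere, its projective closure and its divisor at infinity:
$$V^n=\Big\{z\in\C^{n+1}:\sum z_i^2=1\Big\},\quad \overline V^n=\Big\{[t:z]:\sum z_i^2=t^2\Big\},\quad E^n=\{t=0\}.$$
The map $x+iy\mapsto x/|x|$ is an equivariant deformation retraction of $V^n$ onto $S^n$. Let $u_n\in H^n(V^n_L)$ be the pullback of the generator of $H^n(S^n)$, and set
$$r_n=\Res_{E^n}u_n\in H^{n-1}(E^n_L).$$

\begin{lemma}\label{residue}
If $K$ is a digit of $n$, there is a class $\gamma\in H^*(E^n_L)$ such that the integral of $r_n\gamma$ along the fibres of $E^n_L\to\R P^L$ equals $w^{K-1}$.
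\end{lemma}
\begin{proof}
Step 1. Fix $e\in S^n$. The fibre of the retraction over $e$ is
$$Z=\big\{\sqrt{1+|y|^2}\,e+iy:\ y\perp e\big\},$$
and $u_n$ is Poincar\'e dual to $Z_L$. The closure of $Z$ in $\overline V^n$ is a closed ball with boundary
$$T=\{[0:e+iv]:\ v\perp e,\ |v|=1\}\subseteq E^n.$$
Under Poincar\'e duality the residue is the boundary map in Borel--Moore homology. Hence $r_n$ is dual to $T_L$.

The quotient of $E^n$ by conjugation is the Grassmannian $\mathrm{Gr}$ of $2$-planes in $\R^{n+1}$. The quotient of $T$ is the submanifold $\R P^{n-1}$ of planes containing $e$. Thus $r_n$ is the pullback of the class $r\in H^{n-1}(\mathrm{Gr})$ dual to $\R P^{n-1}$, and $w$ is the pullback of $w_1$. Here $w_1,w_2$ are the Stiefel--Whitney classes of the tautological bundle. On $\R P^{n-1}$, the class $w_2$ vanishes and $w_1^{n-1}$ is nonzero.

Step 2. Let $\overline w_j$ be the component of degree $j$ of $(1+w_1+w_2)^{-1}$. It restricts to $w_1^j$ on $\R P^{n-1}$. It vanishes on $\mathrm{Gr}$ for $j\geq n$, because the complementary bundle has rank $n-1$. In terms of formal roots $w_1=a+b$ and $w_2=ab$, we have $w_1\overline w_j=a^{j+1}+b^{j+1}$. As $2K$ is a power of $2$, this gives the polynomial identity
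$$\overline w_{2cK-1}=w_1^{2K-1}\,\overline w_{c-1}^{\,2K},\qquad c\geq1.$$

Since $K$ is a digit of $n$, we can write $n=(2c-1)K+s$ with $c\geq1$ and $0\leq s<K$. Put
$$\theta=w_1^{s}\,\overline w_{c-1}^{\,2K}\in H^{n-K}(\mathrm{Gr}).$$
We have $2cK-1\geq n$, so $w_1^{2K-1}\theta=0$. On the other hand,
$$\int_{\mathrm{Gr}}w_1^{K-1}r\,\theta=\int_{\R P^{n-1}}w_1^{n-1}=1.$$
Therefore $w_1^{K-1}r$ is not divisible by $w_1^{2K-1}$.

Step 3. The projection $E^n_L\to\mathrm{Gr}$ is a sphere bundle with Euler class $w_1^{L+1}=w_1^{2K-1}$. By the Gysin sequence and Step 2, $w^{K-1}r_n\neq0$ in $H^*(E^n_L)$. Poincar\'e duality provides a homogeneous class $\gamma$ with $\int w^{K-1}r_n\gamma=1$. The fibre integral of $r_n\gamma$ is then a nonzero element of $H^{L-K+1}(\R P^L)$, and $L-K+1=K-1$.
\end{proof}

Now let $k\geq2$, let $n_1,\ldots,n_k$ be positive integers with sum $n$, and put
$$V=V^{n_1}\times\cdots\times V^{n_k},\qquad \overline V=\overline V^{n_1}\times\cdots\times\overline V^{n_k}.$$
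Let $D_i\subseteq\overline V$ be the divisor on which the $i$-th component lies in $E^{n_i}$, and let $D=\bigcup_i D_i$. Taking the residue in the first factor and then in the second, we obtain a map
$$\Res_2\Res_1:H^n(V_L)\to H^{n-2}\big((E^{n_1}\times E^{n_2}\times V^{n_3}\times\cdots\times V^{n_k})_L\big).$$

\begin{lemma}\label{double}
If $f:V\to V^n$ is a polynomial map with real coefficients, then $\Res_2\Res_1f^*u_n=0$.
\end{lemma}
\begin{proof}
Resolve the singularities of the closure of the graph of $f$ \cite{Hironaka}. We obtain a smooth projective variety $\widetilde V$ and morphisms
$$\pi:\widetilde V\to\overline V,\qquad\widetilde f:\widetilde V\to\overline V^n,$$
all defined over $\R$, such that $\pi$ is an isomorphism over $V$ and $\widetilde f$ extends $f$. The set $A=\widetilde f^{-1}(E^n)$ is a divisor, possibly empty, contained in $\pi^{-1}(D)$.

Write $A=A_1\cup A_2$, where $A_1$ is the union of the irreducible components which $\pi$ maps into $D_1$ and $A_2$ is the union of the others. Both sets are invariant under conjugation, and
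$$\pi(A_2)\subseteq D':=D_2\cup\cdots\cup D_k.$$

By definition, $\delta u_n=\tau r_n$, where $\tau$ is the Thom class of $E^n_L$ and $r_n$ is extended to a tubular neighbourhood. The set $A_1\cap A_2$ has real codimension at least $4$, so $H^3_{A_1\cap A_2}(\widetilde V_L)=0$. By the Mayer--Vietoris sequence with supports, $\widetilde f^*\tau=\tau_1+\tau_2$ with $\tau_i\in H^2_{A_i}(\widetilde V_L)$. The class $\widetilde f^*r_n$ is defined in a neighbourhood of $A_L$. By excision, $\tau_i\widetilde f^*r_n\in H^{n+1}_{A_i}(\widetilde V_L)$, and
$$\widetilde f^*\delta u_n=\tau_1\widetilde f^*r_n+\tau_2\widetilde f^*r_n.$$

The image of the left-hand side in $H^{n+1}_{\pi^{-1}(D)}(\widetilde V_L)$ is the coboundary of $f^*u_n$. We push this identity forward by $\pi$, identifying cohomology with supports with the homology of the support. The pushforward commutes with $\delta$, because $\pi$ is proper and is an isomorphism over $V$. Hence, in $H^{n+1}_D(\overline V_L)$,
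$$\delta f^*u_n=\sigma_1+\sigma_2,$$
where $\sigma_1$ comes from $H^{n+1}_{D_1}(\overline V_L)$ and $\sigma_2$ comes from $H^{n+1}_{D'}(\overline V_L)$.

Now restrict to $\overline V\setminus D'$, where $\sigma_2$ vanishes. By the Thom isomorphism, $\Res_1f^*u_n$ is the restriction of a class on
$$(D_1)_L=(E^{n_1}\times\overline V^{n_2}\times\cdots\times\overline V^{n_k})_L.$$
In particular it extends across $E^{n_2}$, and so its residue there is zero.
\end{proof}

\begin{theorem}{\bf (Obstruction theorem)}\label{obstruction}
If two of the integers $n_1,\ldots,n_k$ have a common digit, then every polynomial map $S^{n_1}\times\cdots\times S^{n_k}\to S^n$ has even degree.
\end{theorem}
\begin{proof}
We may assume that $K$ is a digit of both $n_1$ and $n_2$. Suppose that $f$ has odd degree. The product of the real spheres is Zariski dense in $V$, so $f$ extends to a polynomial map $V\to V^n$ with real coefficients. The inclusions of the real points are equivariant homotopy equivalences. Hence $f^*u_n=u_{n_1}\cdots u_{n_k}$, and Lemma \ref{double} gives
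$$r_{n_1}r_{n_2}u_{n_3}\cdots u_{n_k}=0.$$
Restricting to $(E^{n_1}\times E^{n_2})_L\times S^{n_3}\times\cdots\times S^{n_k}$ and using the K\"unneth formula, we obtain $r_{n_1}r_{n_2}=0$ in $H^*((E^{n_1}\times E^{n_2})_L)$.

The space $(E^{n_1}\times E^{n_2})_L$ is the fibre product of $E^{n_1}_L$ and $E^{n_2}_L$ over $\R P^L$. Let $\gamma_1,\gamma_2$ be the classes given by Lemma \ref{residue}. The fibre integral of $(r_{n_1}\gamma_1)(r_{n_2}\gamma_2)$ is the product of the two fibre integrals, namely $w^{2K-2}=w^L\neq0$. This is a contradiction.
\end{proof}

\section{Degrees and approximation}

For two factors, the previous results determine the whole set of degrees.

\begin{theorem}\label{two}
Let $p,q\geq1$. The set of degrees of polynomial maps $S^p\times S^q\to S^{p+q}$ is

(i) $\Z$, if $\binom{p+q}{p}$ is odd;

(ii) $\{0\}$, if $p$ and $q$ are both odd;

(iii) $2\Z$, in all other cases.
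\end{theorem}
\begin{proof}
By Theorem \ref{known} (i), the set is stable under multiplication by integers. So (i) follows from Theorem \ref{existence}, while (ii) is Theorem \ref{known} (ii).

In case (iii), all degrees are even by Theorem \ref{obstruction}. We may assume that $p$ is even. Consider the classical map
$$(x,(t,y))\mapsto(tx,y),\qquad x\in S^p,\quad (t,y)\in S^q\subset\R\oplus\R^q.$$
Lemma \ref{degree}, with $M=S^p\times[-1,1]$ and $\Lambda=I$, shows that its degree is $\pm(1-(-1)^{p+1})=\pm2$.
\end{proof}

In the rest of the section, $X=S^{n_1}\times\cdots\times S^{n_k}$, where $k\geq2$, all $n_i\geq1$, and $n=n_1+\cdots+n_k$. The next result is an analogue for polynomial maps of the theorem of Bochnak and Kucharz \cite{BK22}. Its proof follows the argument for the density of polynomial loops in a compact semisimple group \cite[Section 3.5]{PS}.

\begin{theorem}{\bf (Approximation theorem)}\label{approx}
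A smooth map $h:X\to S^n$ is a $C^\infty$-limit of polynomial maps $X\to S^n$ if and only if $\deg h$ is the degree of a polynomial map.
\end{theorem}
\begin{proof}
The condition is necessary because the degree is locally constant. To prove that it is sufficient, fix $\kappa\geq0$. Let $H$ be the closure of the group of polynomial maps $X\to O(n+1)$ in the Banach algebra of matrix-valued $C^\kappa$ functions. Set
$$\mathfrak h=\{\xi\in C^\kappa(X,\mathfrak{so}(n+1)):\ \exp(t\xi)\in H\text{ for all }t\in\R\}.$$
This set is closed, contains the constants, and is invariant under conjugation by $H$. It is a vector space by the Lie--Trotter formula. Differentiating the conjugation by $\exp(t\xi)$ shows that it is a Lie algebra.

Step 1. For $a\neq b$ in $\{0,\ldots,n\}$, let $E_{ab}=e_ae_b^T-e_be_a^T$. If $\xi\in\mathfrak h$ has entries $\xi_{ab}$, the average of $\varepsilon_a\varepsilon_b\,\varepsilon\xi\varepsilon$ over all diagonal matrices $\varepsilon$ with entries $\varepsilon_i=\pm1$ is $\xi_{ab}E_{ab}$. So this function belongs to $\mathfrak h$. Conjugation by permutation matrices shows that
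$$\mathcal B=\{\varphi\in C^\kappa(X):\ \varphi E_{ab}\in\mathfrak h\}$$
does not depend on $(a,b)$. Thus $\mathfrak h$ consists of the skew matrices with entries in $\mathcal B$. Since $n\geq2$ and $[E_{01},E_{12}]=E_{02}$, the space $\mathcal B$ is a closed subalgebra of $C^\kappa(X)$ containing $1$.

Step 2. Let $x_1,\ldots,x_{n_i+1}$ be the coordinates on the $i$-th factor. As $n_i+1\leq n$, we can define a polynomial map $v:X\to S^n$ by
$$v=\frac1{\sqrt2}\Big(e_0+\sum_{c=1}^{n_i+1}x_ce_c\Big).$$
Then $g=I-2vv^T$ belongs to $H$. For $1\leq c\leq n_i+1$ and $b\notin\{0,c\}$, the $(c,b)$ entry of $gE_{0b}g^{-1}$ is $-2v_0v_c=-x_c$. Hence $\mathcal B$ contains all the coordinate functions. By the Weierstrass theorem, $\mathcal B=C^\kappa(X)$. Therefore $\exp\xi\in H$ for every $\xi\in C^\kappa(X,\mathfrak{so}(n+1))$.

Step 3. Let $f$ be a polynomial map with $\deg f=\deg h$. By Hopf's theorem there is a smooth homotopy from $f$ to $h$. Subdividing it, we obtain smooth maps $f=h_0,h_1,\ldots,h_s=h$ such that the angle $\vartheta_j$ between $h_{j-1}$ and $h_j$ is everywhere less than $\pi$. The function
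$$\xi_j=\frac{\vartheta_j}{\sin\vartheta_j}\big(h_jh_{j-1}^T-h_{j-1}h_j^T\big)$$
is smooth, and $\exp(\xi_j)h_{j-1}=h_j$. By Step 2, $h=Gf$ for some $G\in H$. So $h$ is a $C^\kappa$-limit of polynomial maps to $S^n$. Since $\kappa$ is arbitrary, the assertion follows.
\end{proof}

We can now state the complete answer to the degree one problem.

\begin{theorem}\label{main}
The following conditions are equivalent:

(i) the multinomial coefficient $n!/(n_1!\cdots n_k!)$ is odd;

(ii) there is a polynomial map $X\to S^n$ of degree one;

(iii) the polynomial maps are dense in $C^\infty(X,S^n)$;

(iv) there is a polynomial map $X\to S^n$ of odd degree.
\end{theorem}
\begin{proof}
Assume (i). No two of the $n_i$ have a common digit, so $n_1+\cdots+n_{i-1}$ and $n_i$ have no common digit for any $i$. Applying Theorem \ref{existence} successively to these pairs, we obtain (ii).

If (ii) holds, every integer is the degree of a polynomial map by Theorem \ref{known} (i), and (iii) follows from Theorem \ref{approx}. Condition (iii) implies (iv), because there are smooth maps of degree one. Finally, (iv) implies (i) by Theorem \ref{obstruction}.
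\end{proof}

Theorems \ref{two} and \ref{approx} describe the closure of the set of polynomial maps for every product of two spheres. For three or more factors with a common digit, Theorem \ref{obstruction} excludes the odd degrees, but we have not determined which even degrees occur.

\vskip 10mm
\end{document}
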